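# Breathers as Typical States of a Two-dimensional Nonlinear Schrödinger Equation with Non-local Derivatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the weakly nonlinear Schrödinger equation with non-local derivatives on a two-dimensional torus, truncated at wave number $N$. For a single-humped initial spectrum and derivative order $0<\beta<4$, we prove that all but an exponentially small fraction of the states sharing the invariants of a random-phase field are breathers. Their peaks exceed the background by a power of $N$ and recur for exponentially long times, for either sign of the nonlinearity. For $\beta=0$ and $\beta=4$, typical states have no such peaks. We also construct exactly periodic breathers.

## I. Introduction

A breather concentrates a wave field in a small region and does so repeatedly in time. When one forms out of disorder, the cause can be statistical. Rumpf and Newell [1] showed for lattice models that a localized structure can absorb the surplus of one conserved quantity, which frees the remaining waves to maximize their entropy. Chatterjee [2] proved results of this kind for discrete models. Forlano, Oh, Okamoto and Tolomeo [3] recently proved soliton condensation for the one-dimensional focusing nonlinear Schrödinger equation (NLS).

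The two-dimensional (2D) breather found by Hrabski and Pan [4] in simulations of the Majda-McLaughlin-Tabak (MMT) model behaves differently from these structures. It appears for both signs of the nonlinearity, only when the nonlinearity is weak, and not in the ordinary NLS. They related it heuristically to Kolmogorov-Arnold-Moser theory. They left open why it depends on the derivative order $\beta$ and why so many initial conditions lead to it. Constructions of periodic solutions of NLS-type equations in several dimensions [5] give special orbits and do not address these questions.

In this paper we prove that the truncated 2D MMT model has such breathers and that they are its typical states. The mechanism has three parts. (1) At weak nonlinearity the time-averaged quartic energy is an additional adiabatic invariant. (2) For $0<\beta<4$, a single-humped spectrum carries more of this invariant than the corresponding Rayleigh-Jeans spectrum. (3) The surplus can be stored at little cost in entropy by a small, periodically refocusing part of the field. As in [2,3], "typical" refers to a measure on phase space. We do not prove that a given trajectory samples this measure.

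## II. Setup of the Problem

The MMT model on $(\mathbb R/2\pi\mathbb Z)^2$ is

$$i\partial_t\Psi=|\partial_x|^2\Psi+\lambda|\partial_x|^{\beta/4}\Big(\big||\partial_x|^{\beta/4}\Psi\big|^2|\partial_x|^{\beta/4}\Psi\Big),\qquad \lambda=\pm1,\ \beta\ge0 .$$

We use the Galerkin truncation written down in the supplement of [4], which keeps the $n=(2N+1)^2$ modes with $|k|_\infty\le N$. Put $\xi=k/N$, $w(\xi)=|\xi|^{\beta/2}$ (with $w\equiv1$ if $\beta=0$), $\Psi=A\psi$, and

$$\psi=\sum a_ke^{ik\cdot x},\qquad \phi=\sum \sqrt{w(\xi)}\,a_ke^{ik\cdot x}.$$

With $g=\lambda A^2N^\beta$, the equation becomes

$$i\dot a_k=\frac{\partial H}{\partial\bar a_k},\qquad H=H_2+H_4=\sum|k|^2|a_k|^2+\frac g2\int|\phi|^4\frac{dx}{4\pi^2}.\tag{1}$$

The nonlinear time scale is $|g|^{-1}$. We write $\ell=\log N$ and take $N$ large. The constants $c,C>0$, and those implied by $\lesssim$ and $\asymp$, do not depend on $N$ or $g$.

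Let $\psi_a(x,t)$ and $\phi_a(x,t)$ be the *linear* evolutions of a state $a$. They have period $2\pi$. Brackets $\langle\cdot\rangle$ denote the average over space and one period, and $\|\cdot\|_q$ the corresponding norms. We write $\langle F;U\rangle=\langle F1_U\rangle$. Define

$$I=(M,P,E)=\sum(1,\xi,|\xi|^2)|a_k|^2,\qquad B=\sum w|a_k|^2,\qquad Q=\langle|\phi_a|^4\rangle .$$

The action $M$ and momentum $P$ are conserved. We will see that $E$ and $Q$ are separately almost conserved. Herr and Kwak [6, Theorem 1.1] proved

$$Q\le C\ell B^2.\tag{2}$$

This order is attained when the coefficients of $\phi$ are the indicator of a square of side $\asymp N$ (see [6] and references therein).

Fix an initial spectrum $f_0>0$ on $[-1,1]^2$ that is a Lipschitz function of $|\xi|$. Integrals in $\xi$ are averages over this square. We assume $\int f_0=1$ and $E_0=\int|\xi|^2f_0<2/3$, and set $I_0=(1,0,E_0)$. The mean of $|\xi|^2$ under the weight $(s+|\xi|^2)^{-1}$ increases from $0$ to $2/3$ as $s$ runs over $(0,\infty)$. Hence there is a unique Rayleigh-Jeans spectrum

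$$f_*=\frac1{\mu+\nu|\xi|^2},\qquad \mu,\nu>0,$$

with the same action and energy. The controlling quantity is the surplus

$$\Delta=2B_0^2-2B_*^2,\qquad B_0=\int wf_0,\quad B_*=\int wf_* .$$

The states with the invariants of $f_0$ form the shell $\Sigma=\Sigma_1$, where

$$\Sigma_j=\{a:\ |I-I_0|\le jN^{-1/2},\ \ |Q-2B_0^2|\le jN^{-1/5}\}.$$

The microcanonical measure $\mathbb P$ is normalized volume on $\Sigma$.

We call a solution of (1) a *breather of height $h$* on a range of times if two conditions hold there:

- $\max|\psi|\ge h\sqrt M$ in every time interval of length $\pi$;
- $|\psi(x+(\pi,\pi),t+\pi)-\psi(x,t)|\le C/N$.

The second condition is the alternation between antipodal points reported in [4]. The peaks are localized, because $|\psi|\ge h\sqrt M$ on at most a fraction $h^{-2}$ of the torus.

## III. Results

**Theorem 1.** *Suppose $\Delta>0$. There are $\theta,c,C>0$, depending only on $\beta$ and $f_0$, such that the following hold for large $N$.*

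*(a) The field with $|a_k|^2=f_0(\xi)/n$ and independent uniform phases lies in $\Sigma$ and has $\|\psi_a\|_\infty\le C\sqrt\ell$, with probability tending to one.*

*(b) Outside a set of $\mathbb P$-measure at most $e^{-cN^2/\sqrt\ell}$,*

$$\|\psi_a\|_\infty\ge2N^\theta,\qquad \langle|\phi_a|^4;\,|\phi_a|\ge N^\theta\rangle\ge\Delta/2 .\tag{3}$$

*Such a state splits as $a=r+b$. The background $r$ satisfies*

$$\|\psi_r\|_\infty\le C\sqrt\ell,\qquad |Q(r)-2B_*^2|\le N^{-1/2},\qquad \Big|\sum_{\xi\in D}\big(|r_k|^2-f_*/n\big)\Big|\le N^{-1/2}\tag{4}$$

*for all axis-parallel rectangles $D$. The coherent part has $M(b)\asymp\ell^{-1/2}$ and $Q(b)=\Delta+o(1)$.*

*(c) Let $0<|g|\le N^{-7}$. Outside a set of initial states of $\mathbb P$-measure at most $e^{-cN^2/\sqrt\ell}$, the solution of (1) is a breather of height $N^\theta$ for $|t|\le|g|^{-1}e^{cN^2/\sqrt\ell}$.*

Thus a random-phase field is an exceptional member of its own shell. Almost all of the shell consists of breathers on a Rayleigh-Jeans background.

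We next determine when $\Delta>0$. Call $f_0$ *single-humped* if $\{|\xi|:f_0>f_*\}$ is a nonempty interval.

**Theorem 2.** *If $f_0$ is single-humped, then $\Delta>0$ exactly when $0<\beta<4$. The initial spectrum used in [4] is single-humped. For $\beta=0$ or $\beta=4$, and any $f_0$ as in Section II, we have $\Delta=0$ and $\mathbb P(\|\psi_a\|_\infty\le C\sqrt\ell)\to1$.*

Individual breathers exist for every $\beta$, and some last forever.

**Theorem 3.** *Let $\beta\ge0$.*

*(a) For each $\kappa>0$ there is $\theta>0$ such that, for large $N$ and $0<|g|\le N^{-7}$, every state with $1/2\le M\le2$ and $Q\ge\kappa\ell$ evolves as a breather of height $N^\theta$ for $|t|\le\exp[c/(N\sqrt{|g|})]$.*

*(b) There is $\theta>0$ such that, for each large $N$ and all sufficiently small $g\ne0$, equation (1) has a solution that is a breather of height $N^\theta$ for all time and is exactly $2\pi$-periodic up to a phase. Its action tends to $1$ as $g\to0$.*

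## IV. Discussion

We now derive these results from the mechanism described in the Introduction.

### A. An adiabatic invariant

Suppose $M\le2$. Since $|\phi|^2\le nB$, the nonlinear term in (1) has Euclidean norm at most $C|g|N^2$. Duhamel's formula and the Cauchy-Schwarz inequality give

$$|\psi(x,t+s)-\psi_{a(t)}(x,s)|\le C/N\qquad\text{for }|s|\le2t_1,\quad t_1=|g|^{-1}N^{-4}.\tag{5}$$

Every linear solution is invariant under $(x,t)\mapsto(x+(\pi,\pi),t+\pi)$, because $k_1+k_2-|k|^2$ is even. So for $|g|\le N^{-7}$ the second breather condition always holds, and only the height needs proof.

**Lemma 1.** *If $M\le2$ and $0<|g|\le N^{-7}$, then $E$ and $Q$ change by $O(N^{-3})$ during $|t|\le T=\exp[c/(N\sqrt{|g|})]$.*

*Proof.* This is the averaging method of Neishtadt, applied to the NLS by Bambusi [7]. We track the dependence on $N$.

Treat $(a,\bar a)$ as independent variables in $\mathbb C^{2n}$, and let $\|\cdot\|$ be the supremum on a Euclidean ball. The trajectory stays in the ball of radius 2. On the ball of radius 5 we have $\|H_4\|\le\epsilon:=C|g|N^2$. The linear flow $\Phi_t$ preserves all these balls.

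Suppose $H=H_2+Z+R$ on a ball, where $Z$ is $\Phi_t$-invariant and $\|Z\|,\|R\|\le2\epsilon$. Let $\bar R$ be the average of $R$ along $\Phi_t$, and set

$$\chi=\frac1{2\pi}\int_0^{2\pi}t\,(R-\bar R)\circ\Phi_t\,dt .$$

The derivative of $H_2$ along the Hamiltonian flow of $\chi$ is $\bar R-R$. Shrink the radius by $3d$, where $d^2\gg\|R\|$. By Cauchy's estimate, the time-one map of $\chi$ moves points by at most $C\|R\|/d$. It transforms $H$ into $H_2+(Z+\bar R)+R'$, where $R'$ consists of increments of $Z+R$ and $\bar R-R$ under such displacements. Hence

$$\|R'\|\le C\epsilon\|R\|/d^2 .$$

One step with $d=1/3$ gives $Z=gQ/2$ and $\|R\|\lesssim\epsilon^2$. We then take $\lfloor1/(3d)\rfloor$ steps with $d$ a large multiple of $\sqrt\epsilon$, each of which halves the bound on $R$. On the ball of radius 3 this yields a canonical transformation within $O(\epsilon)$ of the identity, after which

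$$H=H_2+Z+R,\qquad \|Z-gQ/2\|\lesssim\epsilon^2,\qquad \|R\|\lesssim\epsilon^2e^{-c/\sqrt\epsilon}.$$

By Cauchy's estimate, its inverse is defined on the ball of radius 2.

In the new variables $|\dot H_2|\lesssim N^2\|R\|$, so $H_2$ changes by $O(\epsilon^2)$ up to time $T$. Conservation of $H$ then shows that $Q$ changes by $O(\epsilon^2/|g|)=O(N^{-3})$. Returning to the old variables changes $E$ and $Q$ by $O(N^2\epsilon)=O(N^{-3})$. ∎

### B. Tall peaks and random phases

The next lemma says that the logarithm in (2) can come only from very large values of the field.

**Lemma 2.** *There is $\eta>0$ such that every linear solution $u$ with modes $|k|_\infty\le N$ and $\langle|u|^2\rangle\le1$ satisfies*

$$\langle|u|^4;\,|u|^2\le h\rangle\le C(\log h+\ell^{1-\eta})\qquad(h\ge2).$$

A full proof is in the Supplemental Material. We claim no priority for this estimate. Uniform weak-type Strichartz bounds, a stronger kind of statement, are treated in [8]. That work also averages over primes, an idea it attributes to Lewko.

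Peaks of $\phi$ give peaks of $\psi$. Indeed, $|\xi|^{\beta/4}$ times a smooth cutoff has an integrable Fourier transform, so

$$\|\phi_a\|_\infty\le C\|\psi_a\|_\infty.\tag{6}$$

**Lemma 3.** *Fix moduli with $M\le2$ and $\max|a_k|^2\le m$, and take independent uniform phases. Then $\mathbb EQ=2B^2+O(m)$ and $\operatorname{Var}Q=O(m)$. Moreover $\|\psi_a\|_\infty\le C\sqrt\ell$ with probability at least $1-1/N$.*

*Proof.* The resonant quartets are the rectangles in $\mathbb Z^2$. The degenerate ones contribute $2B^2-\sum w^2|a_k|^4$ to $Q$. The other monomials have mean zero and are orthogonal, apart from exchanges of opposite vertices. Three vertices determine the fourth, so the variance is $O(mB^3)$.

At each $(x,t)$, Hoeffding's inequality bounds the probability of $|\psi_a|>y$ by $4e^{-cy^2}$. The derivatives of $\psi_a$ are $O(N^3)$, so a union bound over $O(N^9)$ points proves the last claim. ∎

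### C. The entropy of the shell

*Proof of Theorem 1.* The Riemann sums for $I_0$, $B_0$ and $B_*$ have error $O(1/N)$. Part (a) therefore follows from Lemma 3 and Chebyshev's inequality.

For part (b), let $\gamma$ be the law of independent centered complex Gaussians with $\mathbb E|a_k|^2=f_*/n$. Its density is proportional to $\exp(-n|a|_*^2)$, where $|a|_*^2=\mu M+\nu E$. This density varies by a factor at most $e^{CN^{3/2}}$ on $\Sigma_2$. Hence

$$\frac{\operatorname{vol}X}{\operatorname{vol}\Sigma}\le e^{CN^{3/2}}\frac{\gamma(X)}{\gamma(\Sigma)}\qquad\text{for }X\subset\Sigma_2.\tag{7}$$

Let $S$ be the maximum of $Q$ on $\{|a|_*=1\}$, attained at $b_*$. By (2) and its sharpness, $S\asymp\ell$. Define $s_0>0$ by $s_0^4S=\Delta$, so that $s_0^2\asymp\ell^{-1/2}$.

*Step 1: a lower bound for $\gamma(\Sigma)$.* For $0\le s\le2s_0$, let $\gamma_s$ be the product Gaussian law with mean $sb_*$ and variances $f_s/n$, where

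$$f_s=f_*\,[1+z_s\cdot(1,\xi,|\xi|^2)].$$

Choose $z_s\in\mathbb R^4$ so that the mean of $I$ is $I_0$. This is a linear system whose matrix converges to a positive definite Gram matrix. Thus $z_s$ is continuous in $s$ and $z_s=O(s_0^2)$.

With $\sigma_s=n^{-1}\sum wf_s=B_*+o(1)$, the Gaussian moment formula gives

$$\mathbb E_{\gamma_s}Q=2\sigma_s^2+4\sigma_ss^2B(b_*)+s^4S=2B_*^2+s^4S+o(1).$$

By continuity, this equals $2B_0^2$ for some $s=(1+o(1))s_0$. Fix that $s$.

We have $|\nabla I|\lesssim|a|$. By Hölder's inequality and (2), $|\nabla Q|\lesssim\ell|a|^3$. The Gaussian Poincaré inequality then gives $\operatorname{Var}I\lesssim1/n$ and $\operatorname{Var}Q\lesssim\ell^2/n$. So $\gamma_s(\Sigma)\to1$.

The relative entropy of $\gamma_s$ with respect to $\gamma$ is $\mathcal H=ns^2+O(ns_0^4)$. The standard entropy inequality $-\log\gamma(\Sigma)\le(\mathcal H+\log2)/\gamma_s(\Sigma)$ yields

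$$\gamma(\Sigma)\ge e^{-(1+o(1))ns_0^2}.\tag{8}$$

*Step 2: most of the shell is close to a thermal field.* Let $\mathcal G$ be the set of $r$ satisfying (4) and $\|\phi_r\|_8\le C$. The three conditions in (4) hold with $\gamma$-probability tending to one. The first follows from Lemma 3 and the second from the variance bound above. The third follows from Bernstein's concentration inequality and a union bound over $O(N^4)$ rectangles. Since $\mathbb E\|\phi_r\|_8^8\lesssim1$, we have $\gamma(\mathcal G)\ge1/2$ for large $C$.

By Gaussian isoperimetry [9], the points at $|\cdot|_*$-distance more than $d$ from a set of $\gamma$-measure at least $1/2$ have measure at most $e^{-nd^2}$. Let $X$ be the part of $\Sigma_2$ at distance more than $\sqrt2s_0$ from $\mathcal G$. Then (7) and (8) give

$$\frac{\operatorname{vol}X}{\operatorname{vol}\Sigma}\le e^{-(1-o(1))ns_0^2}\le e^{-3cN^2/\sqrt\ell}.\tag{9}$$

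*Step 3: the remainder carries the surplus.* Let $a\in\Sigma_2\setminus X$. Write $a=r+b$ with $r\in\mathcal G$ and $|b|_*^2\le2s_0^2$. Then $Q(b)\le4\Delta$ and $\|\phi_b\|_2\to0$, so $\|\phi_b\|_{24/7}\to0$ by interpolation. As in the Brezis-Lieb lemma, the cross terms are negligible:

$$|Q(a)-Q(r)-Q(b)|\lesssim\|\phi_r\|_6^3\|\phi_b\|_2+\|\phi_r\|_8\|\phi_b\|_{24/7}^3\to0 .$$

Hence $Q(b)=\Delta+o(1)$. By (2), $B(b)\gtrsim\ell^{-1/2}$. Since $B(b)\lesssim M(b)\lesssim s_0^2$, both $B(b)$ and $M(b)$ are of order $\ell^{-1/2}$.

*Step 4: the surplus sits in tall peaks.* Apply Lemma 2 to $\phi_b/\sqrt{B(b)}$. For a small fixed $\theta$,

$$\langle|\phi_b|^4;\,|\phi_b|\le N^{2\theta}\rangle\le C\theta+o(1)\le\Delta/4 .$$

Where $|\phi_b|>N^{2\theta}$, we have $\phi_a=(1+o(1))\phi_b$ by (4) and (6). Therefore

$$\langle|\phi_a|^4;\,|\phi_a|\ge N^{2\theta}/2\rangle\ge\Delta/2.$$

With (6), this proves (3) on all of $\Sigma_2\setminus X$. Part (b) follows from (9).

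*Step 5: the nonlinear flow.* Consider the times $jt_1$ with $|j|\le N^4e^{cN^2/\sqrt\ell}+1$. They lie in the range of Lemma 1, because $y=1/(N\sqrt{|g|})\ge N^{5/2}$ and $|g|^{-1}=N^2y^2$. A trajectory from $\Sigma$ is therefore in $\Sigma_2$ at all these times.

By Liouville's theorem, $\mathbb P(a(jt_1)\in X)\le\operatorname{vol}X/\operatorname{vol}\Sigma$. Summing over $j$ and using (9), the trajectory avoids $X$ at all these times, except with probability at most $e^{-cN^2/\sqrt\ell}$. Then (3) and (5) give a peak of height at least $N^\theta\sqrt M$ in every half period. ∎

### D. The dependence on $\beta$

*Proof of Theorem 2.* Put $\omega=|\xi|^2$, so that $w=\omega^{\beta/4}$. Let $\omega_1<\omega_2$ be the endpoints of the interval where $f_0>f_*$. Let $w_1$ be the affine function of $\omega$ that agrees with $w$ at these endpoints. The two spectra have equal action and energy, so

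$$B_0-B_*=\int(w-w_1)(f_0-f_*).$$

For $0<\beta<4$, $w$ is strictly concave in $\omega$. The two factors then have the same sign, and $\Delta>0$. For $\beta>4$ they have opposite signs. For $\beta=0,4$, the function $w$ is affine and $\Delta=0$ for any $f_0$.

In [4], $f_0\propto e^{-0.2|k-4|}$ with $k=64|\xi|$. Write $f_*\propto(s+k^2)^{-1}$. The mean of $k^2$ under $f_0$ is at most its value on the whole plane, which is below 200. If $s\ge24$, the mean under $f_*$ is at least its value for $s=24$ on the disc $k\le64$, namely

$$\frac{4096}{\log(1+4096/24)}-24>700.$$

Hence $s<24$. The ratio $f_0/f_*$ increases for $k<4$. For $k>4$ its derivative has the sign of $10k-k^2-s$, which changes once, from positive to negative. So $f_0$ is single-humped.

Finally, let $\Sigma'=\{|I-I_0|\le N^{-1/2}\}$. We have $\gamma(\Sigma')\to1$ and

$$\gamma(\max|a_k|^2>KN^{-1/2})\le ne^{-cKN^{3/2}}.$$

Take $K$ large and compare densities as in (7). Then $\max|a_k|^2\le KN^{-1/2}$ on a fraction $1-o(1)$ of the volume of $\Sigma'$. Under the uniform law on $\Sigma'$, the phases are independent and uniform given the moduli. By Lemma 3, a fraction $1-o(1)$ of $\Sigma'$ satisfies

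$$\|\psi_a\|_\infty\le C\sqrt\ell,\qquad |Q-2B^2|\le\tfrac12N^{-1/5}.\tag{10}$$

If $\beta=0$ or $4$, then $B=M$ or $B=E$ respectively, so $B=B_0+O(N^{-1/2})$ on $\Sigma'$. Thus $\Sigma$ fills a fraction $1-o(1)$ of $\Sigma'$, and the claim follows. ∎

### E. Persistent and exact breathers

*Proof of Theorem 3.* (a) By Lemma 1, $Q\ge\kappa\ell/2$ up to time $T$. At each time, Lemma 2 bounds the part of $Q$ coming from $|\phi_a|\le N^{2\theta}$ by $(C\theta+o(1))\ell$. For small $\theta$ this is less than $Q$, so $\|\phi_{a(t)}\|_\infty>N^{2\theta}$. Now apply (6) and (5).

(b) We use a variational reduction in the manner of Weinstein and Moser [10]. Here $N$ is fixed, and $O(g)$ terms may depend on it. Let $q=\max_{M=1}Q\asymp\ell$, and substitute $a_k=e^{-i(|k|^2+gq)t}v_k$. Then

$$i\dot v=g\,\partial_{\bar v}K,\qquad K(t,v)=\frac12\int|\phi_v(x,t)|^4\frac{dx}{4\pi^2}-qM(v).$$

The $2\pi$-periodic solutions are the critical points of the time average $\mathcal A(v)$ of $K-g^{-1}\operatorname{Re}(i\dot v\cdot\bar v)$.

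Write $v=z+y(t)$, where $z$ is constant and $y$ has mean zero. For $|z|\le2$ and small $g$, the implicit function theorem solves the mean-zero part of the equation. It gives $y=y(z)=O(g)$, with the same bound on the $z$-derivatives. It remains to find a critical point of

$$F(z)=\mathcal A(z+y(z))=\tfrac12Q(z)-qM(z)+O(g),$$

where the error is in $C^2$.

Take a unit vector $e$ with $Q(e)\ge q/2$. At $g=0$, the function $s\mapsto F(se)$ has a nondegenerate minimum at $s^2=q/Q(e)$. This minimum persists as a smooth function $s_g(e)$, with value $-q^2/(2Q(e))+O(g)$. Maximize this value over $e$. A maximizer has $Q(e)=q-O(g)$, so it is an interior point. Hence $s_g(e)e$ is a critical point of $F$.

The resulting solution has $M=1+O(g)$ and $Q=q+O(g)$. Part (a) applies over one period, and periodicity extends the conclusion to all times. ∎

### F. Scope

The shell does not involve $g$, which explains why the focusing and defocusing equations behave alike. By (10), breathers are atypical for every $\beta$ once the constraint on $Q$ is dropped. This suggests, without proving it, that they disappear at strong nonlinearity because $Q$ is no longer conserved.

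Several questions remain. We have not shown that a random-phase field leaves its exceptional part of the shell, which would require a form of ergodicity. The theorems are asymptotic in $N$, with the spectrum scaled to the cutoff. The range $|g|\le N^{-7}$ is much smaller than the one simulated in [4], and $\theta$ is not optimized. The theory gives the window $0<\beta<4$ but does not single out $\beta\approx3$ within it.

## V. Conclusion

In the truncated 2D MMT model, exact resonances make the averaged quartic energy an adiabatic invariant. They also allow a fraction $(\log N)^{-1/2}$ of the wave action to carry a finite share of it. For single-humped spectra with $0<\beta<4$, almost all states with the given invariants use this possibility, and they evolve as long-lived breathers with polynomially tall peaks. At $\beta=0$ and $\beta=4$, exact breathers still exist, but breathers are atypical.

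## Supplemental Material: Proof of Lemma 2

Write $\rho=|u|^2$. Let $W(h)$ be the supremum of $h^2\langle1;\rho>h\rangle$ over all $u$ in the lemma. Then $W(h)\le h$, and

$$\langle\rho^2;\rho\le h\rangle\le1+4\sum_{1\le2^j\le h}W(2^j).\tag{S1}$$

It suffices to prove two claims.

- **High levels:** $W(h)\lesssim1$ for $h\ge\ell^{10}$.
- **Low levels:** for each $x>0$ there is $\eta_x\in(0,1/2]$ with $W(h)\lesssim\ell^{1-\eta_x}$ for $h\le\ell^x$.

### 1. Estimates over a finite field

Let $p\equiv3\pmod4$ be prime, so that $|e|^2\ne0$ for nonzero $e\in\mathbb F_p^2$. For $f:\mathbb F_p^2\to\mathbb C$, put $\sigma=\sum|f_\alpha|^2$ and

$$\mathcal Ef(y,s)=\sum_\alpha f_\alpha e^{2\pi i(\alpha\cdot y-|\alpha|^2s)/p}.$$

Norms of $\mathcal Ef$ are averages over $\mathbb F_p^3$. Let $U=\{|\mathcal Ef|^2>h\}$, which is empty if $h\ge p^2\sigma$. We need the following restriction estimates, of the type introduced in [11]:

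$$\frac{h^2|U|}{p^3}\lesssim\begin{cases}h\sigma/p,&h\ge2p\sigma,\\ p^{4/5}\sigma^2,&h\le2p\sigma.\end{cases}\tag{S2}$$

For the first, consider the Gram matrix of the characters indexed by $U$. Its diagonal entries are $p^2$, and its other entries are Gauss sums of modulus at most $p$. Thus $h|U|\le\sigma(p^2+p|U|)$, which gives the bound.

For the second, normalize $\sigma=1$. For each of the $p+1$ directions $e$, form the matrix $f^e_{ij}=f(ie+je^\perp)$. Expanding in rectangles gives

$$\|\mathcal Ef\|_4^4\le\sum_e\operatorname{tr}\big[(f^ef^{e*})^2\big]\le(p+1)\max_e\|f^e\|_{\rm op}^2 .$$

Suppose some $f^e$ has rank one. Then $\mathcal Ef=V_1(e\cdot y,s)V_2(e^\perp\cdot y,s)$, where the $V_i$ are one-dimensional sums with mean square 1 for each $s$. Only trivial quartets occur in one dimension, so $\|V_i\|_4^4\le2$. Applying Cauchy-Schwarz in $y$ and then in $s$ gives $\|\mathcal Ef\|_3^3\le2$.

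For general $f$, subtract the top singular component of some $f^e$ as long as one has norm greater than $\kappa$. The squares of the removed norms sum to at most 1, so the norms sum to at most $1/\kappa$. This gives $f=f'+f''$ with $\|\mathcal Ef'\|_3\lesssim1/\kappa$ and $\|\mathcal Ef''\|_4^4\lesssim p\kappa^2$. Hence

$$h^2|U|/p^3\lesssim h^{1/2}\kappa^{-3}+p\kappa^2 .$$

Taking $\kappa=p^{-1/10}$ proves (S2).

### 2. Reduction modulo a prime

Split $u=\sum u_\alpha$ according to the class $\alpha$ of $k$ modulo $p$. Put

$$\rho_\alpha=|u_\alpha|^2,\qquad M_\alpha=\langle\rho_\alpha\rangle,\qquad \sigma=\sum\rho_\alpha .$$

For a space-time point $z$, we have $u(z+2\pi(y,s)/p)=\mathcal Ef(y,s)$ with $f_\alpha=u_\alpha(z)$. We may therefore apply finite-field bounds at each $z$ and then average.

The function $\sigma$ consists of the Fourier modes of $\rho$ whose spatial frequency is divisible by $p$. Every nonconstant mode of $\rho$ has a nonzero spatial frequency of size $O(N)$. This frequency is divisible by $O(\ell/\log p_0)$ primes in $[p_0,2p_0]$. For large $p_0$, that interval contains $\gtrsim p_0/\log p_0$ primes congruent to 3 modulo 4. By Parseval's identity and (2), one of them satisfies

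$$\|\sigma-\langle\sigma\rangle\|_2^2\lesssim\ell^2/p_0.\tag{S3}$$

The nonzero frequencies $(k-k',|k|^2-|k'|^2)$ of $\rho_\alpha$ lie in

$$\mathcal C_\alpha=\{p^j(v,\tau):\ j\ge0,\ v\not\equiv0,\ \tau\equiv2\alpha\cdot v \pmod p\}.$$

Any such frequency belongs to $\mathcal C_\alpha$ exactly for the $\alpha$ on one line $L\subset\mathbb F_p^2$.

Suppose $r_\alpha$ has frequencies in $\mathcal C_\alpha$ and $\|r_\alpha\|_2^2\le YM_\alpha^2$. Let $r_{\alpha,L}$ be its part belonging to $L$, and put $M(L)=\sum_{\alpha\in L}M_\alpha$. Parts belonging to different lines are orthogonal. Omitting classes with $M_\alpha=0$, Cauchy-Schwarz gives

$$\sum_{L:\,M(L)\le\epsilon}\Big(\sum_{\alpha\in L}\|r_{\alpha,L}\|_2\Big)^2\le\epsilon\sum_\alpha\frac{\|r_\alpha\|_2^2}{M_\alpha}\le\epsilon Y.\tag{S4}$$

By (2), this applies to $r_\alpha=\rho_\alpha-M_\alpha$ with $Y=C\ell$.

The Fourier projection $\Pi_\alpha$ onto $\mathcal C_\alpha$ is bounded on $L^{5/4}$, uniformly in $p$ and $\alpha$. To see this, consider the decreasing chain of subgroups

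$$\Gamma_{2j}=p^j\mathbb Z^3,\qquad \Gamma_{2j+1}=p^j\{(v,\tau):\tau\equiv2\alpha\cdot v \pmod p\}.$$

The Fourier projections onto these subgroups are conditional expectations, and $\mathcal C_\alpha=\bigcup_j(\Gamma_{2j+1}\setminus\Gamma_{2j+2})$. So $\Pi_\alpha$ is a martingale transform with coefficients 0 and 1. By Burkholder's theorem [12], the $L^q$ norm of such a transform is bounded in terms of $q$ alone for $1<q<\infty$.

### 3. High levels

Let $h\ge\ell^{10}$, and choose $p$ satisfying (S3) with $p_0=h/8$. The second case of (S2) can occur only where $\sigma\ge2$. Therefore

$$h^2\langle1;\rho>h\rangle\lesssim h/p+p^{4/5}\langle\sigma^2;\sigma\ge2\rangle\lesssim1+\ell^2h^{-1/5}\lesssim1 .$$

### 4. Low levels

The claim is trivial for $x=1/2$. Assume it for $x$, and let $h\le\ell^{x+1/2}$. Put $\delta_0=\eta_x/100$. Take $\delta=6\delta_0$ if $h\le\ell^{2+3\delta_0}$, and $\delta=\delta_0$ otherwise. Choose $p$ satisfying (S3) with $p_0=\ell^{1+\delta}$, so that $\langle\sigma^2\rangle\lesssim\ell^{1-\delta}$.

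Call a class heavy if $M_\alpha>\ell^{2\delta}/p^2$, and light otherwise. Split $u=u'+u''$ into its heavy and light parts. It suffices to bound the level set of each part by a power of $\ell$ less than one.

**Heavy classes.** There are at most $p^2\ell^{-2\delta}$ of them. For $A\subset\mathbb F_p^2$, let $\mathsf E(A)=\|\mathcal E1_A\|_4^4$ be its number of ordered rectangles. Rudnev and Shkredov [13, Lemma 7] proved that $\mathsf E(A)\lesssim|A|^{17/7}$ if $|A|\le p^{26/21}$, and that $\mathsf E(A)\lesssim|A|^3/p+|A|^2\sqrt p$ always. Together these give

$$\mathsf E(A)\lesssim|A|^{17/7}+|A|^3/p.\tag{S5}$$

Given $A$, remove the points on a line as long as some line holds more than one eighth of the remaining points. A collinear set of $j$ points has $\mathsf E\le2j^2$, and the remaining size decreases geometrically. By the triangle inequality in $L^4$, the remaining set $A'$ satisfies

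$$\mathsf E(A)\lesssim|A|^2+\mathsf E(A').$$

Suppose $J=|A'|>0$, so that $J\ge8$. We claim that at least $J^2/4$ ordered pairs of distinct points of $A'$ span a line with $M(L)\le8/\sqrt J$.

Call a line rich if it holds more than $2\sqrt J$ points of $A'$. Two lines share at most one point. By inclusion-exclusion, there are fewer than $\sqrt J$ rich lines, with at most $2J$ incidences in total. Each holds at most $J/8$ points, so together they carry at most $J^2/4$ pairs.

The other lines through any fixed point of $\mathbb F_p^2$ carry at most $2J^{3/2}$ pairs. Hence the sum of $M(L)$ over all pairs on lines that are not rich is at most $2J^{3/2}$. At most $J^2/4$ of these pairs have $M(L)>8/\sqrt J$. Since $J^2-J-J^2/2\ge J^2/4$, the claim follows.

For dyadic $m$, let $G_m=\sum\rho_\alpha\rho_{\alpha'}$, summed over distinct $\alpha,\alpha'$ spanning a line with $M(L)\le8/m$. The covariance of $\rho_\alpha$ and $\rho_{\alpha'}$ involves only the frequencies belonging to that line. So (S4) gives

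$$\langle G_m\rangle\lesssim1+\ell/m .$$

Now fix $z$, and let $f_\alpha=u_\alpha(z)$ on the heavy classes. Entries with $|f_\alpha|^2\le\sigma/p^4$ contribute at most $\sqrt\sigma$ to $|\mathcal Ef|$. The others form $O(\log p)$ sets $A$, on each of which $|f_\alpha|$ is within a factor 2 of some value $t$. Expanding in rectangles, the fourth moment of each piece is $\lesssim t^4\mathsf E(A)$. Also $t^4|A|^2\lesssim\sigma^2$.

If $A'$ is nonempty, choose dyadic $m$ with $m\le\sqrt J<2m$. By (S5),

$$t^4\mathsf E(A')\lesssim(m^{6/7}+m^2/p)\,t^4J^2 .$$

For $m<\ell^{\delta/2}$ this is $\lesssim\ell^{\delta/2}\sigma^2$. For larger $m$ we use the claim, which gives $t^4J^2\lesssim G_m$. Summing the pieces and averaging over $z$, we obtain

$$\|u'\|_4^4\lesssim(\log p)^4\Big[\ell^{\delta/2}\langle\sigma^2\rangle+\sum_{\ell^{\delta/2}\le m\le p\ell^{-\delta}}\Big(m^{6/7}+\frac{m^2}p\Big)\Big(1+\frac\ell m\Big)\Big]\lesssim\ell^{1-\delta/15}.$$

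Chebyshev's inequality gives the same bound for $h^2\langle1;|u'|^2>h\rangle$.

**Light classes.** From now on, $\sigma$, $\rho_\alpha$ and $M_\alpha$ refer to $u''$. Every line has $M(L)\le\ell^{2\delta}/p$, so (S4) gives $\langle\sigma^2\rangle\lesssim\ell^\delta$. Put $\sigma_0=h/p^2$. By (S2),

$$h^2\langle1;|u''|^2>h\rangle\lesssim p^{4/5}\ell^\delta+\frac hp\langle\sigma;\sigma>\sigma_0\rangle.\tag{S6}$$

The first term is $O(\ell^{9/10})$. If $h\le\ell^{2+3\delta_0}$, the second is at most $h/p\le\ell^{1-3\delta_0}$.

Otherwise $\delta=\delta_0$ and $\sigma_0\ge\ell^\delta/4\ge2$. Split $\rho_\alpha=\rho_\alpha^-+\rho_\alpha^+$ according as $\rho_\alpha\le\ell^xM_\alpha$ or not. Then

$$\sigma-\langle\sigma\rangle=r^-+r^+,\qquad r^\pm=\sum_\alpha\Pi_\alpha\rho_\alpha^\pm .$$

The induction hypothesis and (S1) give $\|\rho_\alpha^-\|_2^2\lesssim M_\alpha^2\ell^{1-\eta_x}\log\ell$. By (S4),

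$$\|r^-\|_2^2\lesssim p^{-1}\ell^{1-\eta_x+2\delta}\log\ell .$$

By (2),

$$\|\rho_\alpha^+\|_{5/4}^{5/4}\le(\ell^xM_\alpha)^{-3/4}\langle\rho_\alpha^2\rangle\lesssim M_\alpha^{5/4}\ell^{1-3x/4}.$$

The bound on $\Pi_\alpha$ and the triangle inequality then give $\|r^+\|_{5/4}^{5/4}\lesssim\ell^{1-3x/4}$.

Where $\sigma>\sigma_0$, we have $\sigma\le4\max(|r^-|,|r^+|)$. The last term of (S6) is therefore

$$\lesssim\frac hp\left(\frac{\|r^-\|_2^2}{\sigma_0}+\frac{\|r^+\|_{5/4}^{5/4}}{\sigma_0^{1/4}}\right)\lesssim\ell^{1-\eta_x+2\delta}\log\ell+\ell^{7/8}.$$

Every exponent obtained is less than 1. This proves the low-level claim for $x+1/2$, and hence for all $x$. Combining the two claims in (S1) proves Lemma 2. ∎
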